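\documentclass[12pt,journal]{IEEEtran}
\usepackage[hmargin=1.1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{Binary sequences with low correlation of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\mL{\mathcal{L}}
\def\mS{\mathcal{S}}
\def\mE{\mathcal{E}}
\def\ff{\mathfrak{f}}
\def\Cor{\operatorname{Cor}}
\def\ACor{\operatorname{ACor}}
\def\Tr{\operatorname{Tr}}
\def\s{\sigma}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bs{\mathbf{s}}
\def\sq{\lfloor 2\sqrt q\rfloor}

\onecolumn

\begin{document}
\maketitle

\begin{abstract}
Jin, Ma and Xing constructed $N-2$ binary sequences with correlation at most $2\sqrt{N-1}$ when the length is $N=2^n+1$. In this paper we remove the restriction on the length. For almost every $N$, we construct at least $N$ binary sequences of length $N$ with correlation at most $4\sqrt N+8$, which is optimal up to a constant factor. There is no exceptional length between $4$ and $10^{27}$, and there are $O(X^{3/5+\varepsilon})$ exceptions up to $X$. The construction comes from a theorem on quadratic extensions of function fields. It contains the result of Jin, Ma and Xing, and it more than halves the leading constant in the known bounds for elliptic curves. For every fixed $k$ and every large $N$, without exception, we also obtain $N^k$ binary sequences whose periodic and aperiodic correlations are $O(k\sqrt N\log\log N)$. The aperiodic bound appears to be new for all lengths, including $2^n+1$.
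\end{abstract}

\section{Introduction}
In a spread spectrum system, each user is assigned a binary sequence that should be nearly orthogonal to its own shifts and to all shifts of the other sequences. One therefore wants a large family with small correlation, and the length $N$ is often dictated by the system. By Sidelnikov's bound \cite{Sid}, a family of at least $N$ binary sequences has correlation at least $\sqrt{2N-2}$. A random family of polynomial size has correlation of order $\sqrt{N\log N}$.

The order $\sqrt N$ is attained by algebraic constructions, each of which needs a special length. The Gold and Kasami families \cite{Gold,Kas} have length $2^n-1$. Quadratic characters give families of prime length \cite{Rus} and of length $q-1$ for odd prime powers $q$ \cite{Jin21}. Jin, Ma and Xing \cite{JMX} used an automorphism of the projective line of order $q+1$, where $q=2^n$, to obtain $q-1$ sequences of length $q+1$ with correlation at most $\sq$. An analogue for odd $q$ was given in \cite{HJMX}. Together, these lengths form a set of density zero.

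Elliptic curves offer more lengths. Xing, Kumar and Ding \cite{XKD} used them in characteristic two, and their families were enlarged by Jin, Ma, Xing and Zhu \cite{JMXZ}. Liu, Zhang and Fu \cite{LZF} treated odd characteristic. For a cyclic curve with $N=q+1+a$ points and an integer $d\ge2$ coprime to $N$, the last two papers give $q^{d-1}-1$ sequences with correlation at most $(2d+1)\sq+|a|$, plus $2d$ if $q$ is odd. This bound is at least about $10\sqrt N$. It is not $O(\sqrt N)$ uniformly in $N$, because $d$ must be large when $N$ is divisible by many small primes.

Less is known about aperiodic correlation. Completing character sums gives $O(\sqrt N\log N)$ for the algebraic families \cite{Sar,Lah}, which is weaker than the random bound. Kasugai \cite{Kasu} recently proved that for every $N$ there is a single binary sequence with aperiodic autocorrelation $O(\sqrt N)$. His argument uses the shift-and-add property of one m-sequence and does not produce large families. For families of polynomial size we know of no bound better than $O(\sqrt{N\log N})$, either for aperiodic correlation or for periodic correlation at a general length.

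\subsection{Our main results and techniques}
Let $\mE$ be the set of integers $N\ge4$ for which the interval $(N,(\sqrt N+1)^2]$ contains no prime. This set has no element below $10^{27}$, it has $O_\varepsilon(X^{3/5+\varepsilon})$ elements up to $X$, and it is empty if Oppermann's conjecture holds (Lemma \ref{lem:primes}). We prove the following results, which are compared with earlier ones in Table I.
\begin{itemize}
\item For every $N\ge4$ outside $\mE$, there are at least $N$ binary sequences of length $N$ with correlation at most $4\sqrt N+8$. For each $d\ge1$, there are $N^{2d-1}-O_d(N^{2d-2})$ sequences with correlation at most $4d\sqrt N+8d$ (Theorem \ref{thm:almost}).
\item For every $N\ge16$ and every integer $1\le k\le\log N$, there are $N^k$ binary sequences of length $N$ with aperiodic correlation at most $3(k+1)\sqrt N(\log\log N+6)$. Their periodic correlation is at most twice this (Theorem \ref{thm:every}).
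\item Every cyclic elliptic curve over $\F_q$, in any characteristic and with no coprimality condition, gives $q^{2d-1}-O_d(q^{2d-2})$ sequences with correlation at most $2d\sq+4d$. The same theorem contains the result of \cite{JMX} (Theorem \ref{thm:main}).
\end{itemize}

These results have two limitations. First, the ideal statement is that $N$ sequences with correlation $O(\sqrt N)$ exist for \emph{every} $N$. For lengths in $\mE$, if there are any, we miss this by a factor $\log\log N$. Second, at length $2^n+1$ and size $2^n-1$ we recover the periodic bound of \cite{JMX} but do not lower it. At that length our new contribution is the aperiodic bound, which is attained by a different family.

The algebraic construction follows the framework of \cite{XKD,JMX}, in which an automorphism permutes the rational places cyclically. We attach sequences to quadratic extensions and count these by their conductors, instead of counting functions with a fixed pole divisor. A double pole costs nothing in odd characteristic, and in characteristic two it costs no more than a simple pole. Letting the conductor vary gives further sequences at no cost. We also compare the number of points of a covering curve with that of the base curve, rather than with $q+1$. Characters of coordinate functions on elliptic curves have been studied before, for instance in \cite{KS,Chen}, and the use of prime gaps to realize a prescribed group order is familiar from \cite{BS}.

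For a general length we start from the Legendre symbol sequences of polynomials \cite{GMS}. Cutting them off sharply costs a factor $\log N$. We taper them over about $N/\log N$ positions at each end, which reduces the cost to $\log\log N$. We then round the tapered values to $\pm1$ at random. So few entries are random that the rounding error is only $O(\sqrt{kN})$. Smoothing of character sums is a standard device, and random correction of a structured sequence is used in the theory of flat polynomials \cite{Kah}.

\begin{table}[ht]
\caption{PARAMETERS OF SEQUENCE FAMILIES}
\centering
\footnotesize
\begin{tabular}{@{}llll@{}}
\toprule
Family & Length $N$ & Size & Correlation bound\\ \midrule
Gold \cite{Gold} & $2^n-1$, $n$ odd & $N+2$ & $1+\sqrt{2(N+1)}$\\
Weil \cite{Rus} & odd prime & $(N-1)/2$ & $5+2\sqrt N$\\
\cite{JMX} & $2^n+1$ & $N-2$ & $2\sqrt{N-1}$\\
\cite{HJMX} & $q+1$, $q$ odd & $N-3$ & $4+2\sqrt{N-1}$\\
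\cite{JMXZ} & $q+1+a$, $q$ even, $\gcd(d,N)=1$ & $q^{d-1}-1$ & $(2d+1)\sq+|a|$\\
\cite{LZF} & $q+1+a$, $q$ odd, $\gcd(d,N)=1$ & $q^{d-1}-1$ & $(2d+1)\sq+|a|+2d$\\
Random & every $N$ & $N^k$ & $O(\sqrt{kN\log N})$\\ \midrule
{\bf Theorem \ref{thm:main}} & $q+1+a$, any $q$ & $\sim q^{2d-1}$ & $2d\sq+4d$\\
{\bf Theorem \ref{thm:almost}} & every $N\notin\mE$ & $N$ & $4\sqrt N+8$\\
{\bf Theorem \ref{thm:every}} & every $N$ & $N^k$ & $O(k\sqrt N\log\log N)$, also aperiodic\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization of this paper}
Section \ref{sec:2} collects the definitions and the known results that we use. Section \ref{sec:3} gives the algebraic construction and applies it to almost all lengths. Section \ref{sec:4} treats every length and aperiodic correlation. Section \ref{sec:5} states the first construction as an algorithm and lists some parameters.

\section{Preliminaries}\label{sec:2}
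Throughout, $\log$ is the natural logarithm, $e(x)=e^{2\pi ix}$, and $\eta$ is the quadratic character of a finite field of odd order, with $\eta(0)=0$.

\subsection{Binary sequences and their correlation}
For $\bu,\bv\in\{1,-1\}^N$ and $0\le t\le N-1$, put
\[
C_t(\bu,\bv)=\Big|\sum_{j=0}^{N-1}u_jv_{j+t}\Big|,\qquad
C_t^{\rm ap}(\bu,\bv)=\Big|\sum_{j=0}^{N-1-t}u_jv_{j+t}\Big|,
\]
where indices in the first sum are read modulo $N$. A family of size $M$ is a list $\mS=(\bs_1,\dots,\bs_M)$ of such sequences. Its correlation $\Cor(\mS)$ is the maximum of $C_t(\bs_i,\bs_j)$ over all triples $(i,j,t)$ with $i\ne j$ or $t\ne0$. Its aperiodic correlation $\ACor(\mS)$ is defined in the same way from $C_t^{\rm ap}$. If $\Cor(\mS)<N$, then the members of $\mS$ are distinct, even up to shifts and sign. For $t\ne0$ we have $C_t(\bu,\bv)\le C_t^{\rm ap}(\bu,\bv)+C_{N-t}^{\rm ap}(\bv,\bu)$, so
\begin{equation}\label{eq:ap}
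\Cor(\mS)\le 2\ACor(\mS).
\end{equation}

\subsection{Quadratic extensions of function fields}
Let $F$ be a function field of genus $g$ with full constant field $\F_q$. We use the notation of \cite{St}: $\nu_P$ is the valuation at a place $P$, $(f)$ is a principal divisor and $\mL(D)$ is a Riemann--Roch space. An effective divisor is \emph{reduced} if no place occurs in it twice. The maximum of two divisors is taken coefficientwise. Put $\wp(z)=z^2+z$ and
\[
\Gamma=F^*/(\F_q^*\cdot F^{*2})\quad(q\text{ odd}),\qquad
\Gamma=F/(\F_q+\wp(F))\quad(q\text{ even}).
\]
We write $\Gamma$ additively and denote the class of $f$ by $[f]$. Let $f*f'$ stand for $ff'$ if $q$ is odd and for $f+f'$ if $q$ is even. Then $[f*f']=[f]+[f']$ and $2[f]=0$.

The \emph{conductor} of $f$ is the divisor $\ff(f)=\sum_P d_PP$ defined as follows. If $q$ is odd, then $d_P\in\{0,1\}$ is the parity of $\nu_P(f)$. If $q$ is even, then $d_P=0$ when $\nu_P(f+\wp(z))\ge0$ for some $z\in F$. Otherwise $\max_z\nu_P(f+\wp(z))=-m$ with $m$ odd and positive \cite[Lemma 3.7.7]{St}, and $d_P=m+1$. In particular, a simple pole gives $d_P=2$ when $q$ is even. The conductor depends only on $[f]$, and the definition shows that
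\begin{equation}\label{eq:cond}
\ff(f*f')\le\max(\ff(f),\ff(f')).
\end{equation}

Suppose that $[f]\ne0$. Let $F_f=F(y)$, where $y^2=f$ if $q$ is odd and $y^2+y=f$ if $q$ is even. This is a quadratic extension with full constant field $\F_q$. By \cite[Propositions 3.7.3 and 3.7.8]{St}, it is ramified exactly at the support of $\ff(f)$, and
\begin{equation}\label{eq:genus}
g(F_f)-g=g-1+\tfrac12\deg\ff(f).
\end{equation}
For a rational place $P$, put $\chi_f(P)=1,-1,0$ according as $P$ is split, inert or ramified in $F_f$.

If $P$ is unramified and $q$ is odd, we may multiply $f$ by a square so that it is a unit at $P$, and then $\chi_f(P)=\eta(f(P))$. If $P$ is unramified and $q$ is even, we may add some $\wp(z)$ so that $f$ is regular at $P$, and then $\chi_f(P)=(-1)^{\Tr f(P)}$, where $\Tr$ is the absolute trace. Hence $\chi_{f*f'}(P)=\chi_f(P)\chi_{f'}(P)$ if $P$ is unramified for both $f$ and $f'$. If $P$ is ramified for exactly one of them, then it is ramified for $f*f'$ by \eqref{eq:cond}. Finally, every $\F_q$-automorphism $\s$ of $F$ acts on $\Gamma$, and
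\begin{equation}\label{eq:equiv}
\ff(\s f)=\s\ff(f),\qquad \chi_{\s f}(\s P)=\chi_f(P).
\end{equation}

The following relative form of the Serre bound is known (compare \cite{Lac}). We recall the proof.

\begin{lemma}\label{lem:weil}
If $[f]\ne0$, then
\[
\Big|\sum_{\deg P=1}\chi_f(P)\Big|\le\big(g-1+\tfrac12\deg\ff(f)\big)\sq .
\]
\end{lemma}
\begin{proof}
The sum is the number of rational places of $F_f$ minus that of $F$. The $L$-polynomial of $F_f$ is the product of the $L$-polynomial of $F$ and the $L$-function of the quadratic character, which is a polynomial with integer coefficients \cite[Chapters 9 and 14]{Ros}. By Weil's theorem, the reciprocal roots of the latter can be listed as $\alpha_i,\bar\alpha_i$ for $1\le i\le m$, where $m=g(F_f)-g$ and $|\alpha_i|=\sqrt q$. The sum equals $-\sum_i(\alpha_i+\bar\alpha_i)$.

For either choice of sign, the numbers $\sq+1\pm(\alpha_i+\bar\alpha_i)$ are positive, and their product is a rational integer. By the inequality of arithmetic and geometric means, their sum is at least $m$. Thus $|\sum_i(\alpha_i+\bar\alpha_i)|\le m\sq$, and \eqref{eq:genus} finishes the proof.
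\end{proof}

\subsection{Elliptic function fields}
Let $F/\F_q$ be the function field of an elliptic curve with origin $O$ and with $N$ rational points. Then $(\sqrt q-1)^2\le N\le(\sqrt q+1)^2$. The group of rational points is isomorphic to the group of divisor classes of degree zero. There are $N$ divisor classes of each degree, distinct rational places are not linearly equivalent, and $\dim\mL(D)=\deg D$ when $\deg D\ge1$. So the number of effective divisors of degree $m\ge1$ is
\begin{equation}\label{eq:Am}
A_m=N\,\frac{q^m-1}{q-1}=O(q^m).
\end{equation}
We put $A_0=1$.

We call $F$ \emph{cyclic} if its group of rational points is cyclic. Translation by a generator is then an automorphism $\s$ of order $N$, and the places $P_j=\s^j(O)$ with $0\le j<N$ are all the rational places. A nontrivial translation fixes no point over $\overline{\F}_q$. Hence $F$ is unramified over the fixed field of any subgroup of $\langle\s\rangle$, and this fixed field is again an elliptic function field over $\F_q$.

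\begin{lemma}[Waterhouse, R\"uck; see \cite{Ru}]\label{lem:ruck}
If $|a|\le2\sqrt q$ and $\gcd(a,q)=1$, then there is a cyclic elliptic function field over $\F_q$ with $q+1+a$ rational places.
\end{lemma}

\subsection{Primes in short intervals}
Let $p_n$ denote the $n$th prime. Heath-Brown \cite{HB} proved that
\begin{equation}\label{eq:HB}
\sum_{p_n\le X,\ p_{n+1}-p_n\ge\sqrt{p_n}}(p_{n+1}-p_n)=O_\varepsilon(X^{3/5+\varepsilon}).
\end{equation}
Oppermann's conjecture asserts that for $m\ge2$ each of the intervals $(m^2,m^2+m)$ and $(m^2+m,(m+1)^2)$ contains a prime. Sorenson and Webster \cite{SW} verified it in a range that includes all $m\le3.3\cdot10^{13}$.

\begin{lemma}\label{lem:primes}
The set $\mE$ has $O_\varepsilon(X^{3/5+\varepsilon})$ elements up to $X$ and no element below $10^{27}$. Oppermann's conjecture implies that it is empty.
\end{lemma}
\begin{proof}
If $N\in\mE$ and $p_n\le N<p_{n+1}$, then $p_{n+1}-p_n>2\sqrt N>\sqrt{p_n}$. So the first claim follows from \eqref{eq:HB}.

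Now let $m=\lfloor\sqrt N\rfloor$. If $N\le m^2+m$, then $(N,(\sqrt N+1)^2]$ contains the interval $(m^2+m,(m+1)^2)$. Otherwise $(\sqrt N+1)^2\ge m^2+3m+2$, and it contains the interval $((m+1)^2,(m+1)(m+2))$. This proves the other two claims.
\end{proof}

\subsection{Character sums and concentration}
\begin{lemma}[Weil; see {\cite[Chapter II]{Sch}}]\label{lem:hybrid}
Let $p$ be an odd prime, and let $G\in\F_p[x]$ be a monic polynomial of degree $m$ that is not a square. Then for every integer $h$,
\[
\Big|\sum_{x=0}^{p-1}\eta(G(x))\,e(hx/p)\Big|\le m\sqrt p .
\]
\end{lemma}

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:mcd}
Let $Y$ be a function of finitely many independent random variables. Suppose that changing the $i$th variable changes $Y$ by at most $c_i$. Then for $\lambda>0$,
\[
\Pr\big(|Y-\mathbb EY|\ge\lambda\big)\le2\exp\Big(-2\lambda^2\Big/\sum_ic_i^2\Big).
\]
\end{lemma}

\section{Binary sequences with low correlation for almost all lengths}\label{sec:3}
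In this section, $\s$ is an $\F_q$-automorphism of $F$ of order $N$ such that the places $P_j=\s^j(P_0)$ with $0\le j<N$ are distinct and are all the rational places of $F$. A nonzero class in $\Gamma$ is \emph{free} if its orbit under $\langle\s\rangle$ has $N$ elements. We call such an orbit free as well. Implied constants depend only on $d$.

To a function $f$ with $[f]\ne0$ we attach the binary sequence $\bs_f=(s_{f,0},\dots,s_{f,N-1})$ defined by
\[
s_{f,j}=\begin{cases}\chi_f(P_j)&\text{if }\chi_f(P_j)\ne0,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:general}
Let $\Omega\subset\Gamma$ be a union of $M$ free orbits, with representatives $[f_1],\dots,[f_M]$. Suppose that $\deg\max(\ff(\gamma),\ff(\gamma'))\le\delta$ for all $\gamma,\gamma'\in\Omega$, and that each $\ff(\gamma)$ with $\gamma\in\Omega$ has at most $r$ rational places in its support. Then the family $\mS=(\bs_{f_1},\dots,\bs_{f_M})$ satisfies
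\[
\Cor(\mS)\le(g-1+\delta/2)\sq+2r .
\]
\end{prop}
\begin{proof}
Fix $(i,j,t)$ with $i\ne j$ or $t\ne0$, and put $f=f_i$ and $f'=\s^{-t}f_j$. The classes $[f]$ and $[f']$ are distinct elements of $\Omega$. Hence $[f*f']\ne0$, and $\deg\ff(f*f')\le\delta$ by \eqref{eq:cond}. By \eqref{eq:equiv} we have $s_{f_j,\ell+t}=s_{f',\ell}$ for all $\ell$.

The difference $|s_{f,\ell}s_{f',\ell}-\chi_{f*f'}(P_\ell)|$ equals $0$ if $P_\ell$ is unramified for both $f$ and $f'$. It equals $1$ if $P_\ell$ is ramified for exactly one of them, and it is at most $2$ otherwise. These differences therefore add up to at most $2r$. The result now follows from Lemma \ref{lem:weil}.
\end{proof}

It remains to find many free classes of small conductor. The next two lemmas describe the classes in the two characteristics.

\begin{lemma}\label{lem:odd}
Let $q$ be odd. Write $(f)=B-2D$, where $B=\ff(f)$. Then $[f]\mapsto(B,[D])$ is a bijection from $\Gamma$ onto the set of pairs that consist of a reduced divisor $B$ and a divisor class $[D]$ with $2D\sim B$.
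\end{lemma}
\begin{proof}
Replacing $f$ by $cfz^2$ leaves $B$ unchanged and replaces $D$ by $D-(z)$, so the map is well defined. It is surjective because $B-2D$ is principal for each such pair. If $(f)=B-2D$, $(f')=B-2D'$ and $D-D'=(z)$, then $f'/(fz^2)$ is constant. So the map is injective.
\end{proof}

\begin{lemma}\label{lem:even}
Let $q$ be even, let $D$ be an effective divisor, and let $V_D$ be the image of $\mL(2D)$ in $\Gamma$. The kernel of $\mL(2D)\to V_D$ is $\F_q+\wp(\mL(D))$, and $|V_D|=|\mL(2D)|/|\mL(D)|$. Every class in $V_D$ has conductor at most $2D$.
\end{lemma}
\begin{proof}
At a pole $P$ of $z$ we have $\nu_P(c+\wp(z))=2\nu_P(z)$ for all $c\in\F_q$. So $c+\wp(z)\in\mL(2D)$ if and only if $z\in\mL(D)$, which gives the kernel. The group $\wp(\mL(D))$ has $|\mL(D)|/2$ elements, and it meets $\F_q$ in $\wp(\F_q)$, which has $q/2$ elements. Hence the kernel has $|\mL(D)|$ elements. Finally, the integer $m$ in the definition of $d_P$ is odd and at most $2\nu_P(D)$, so $d_P\le2\nu_P(D)$.
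\end{proof}

We first consider conductors of degree two on an elliptic curve.

\begin{prop}\label{prop:d1}
Let $F$ be a cyclic elliptic function field. The classes with conductor of degree two contain at least $q-1$ free orbits if $q$ is odd, and at least $q-2$ free orbits if $q$ is even.
\end{prop}
\begin{proof}
Let $q$ be odd, and write the curve as $y^2=h(x)$ with $h$ a monic squarefree cubic. A cyclic group has at most one element of order two, so $h$ has at most one root in $\F_q$. For $\alpha\in\F_q$ with $h(\alpha)\ne0$, we have $(x-\alpha)=B_\alpha-2O$ with $B_\alpha$ reduced of degree two. Under the bijection of Lemma \ref{lem:odd}, the class of $\s^t(x-\alpha)$ corresponds to the pair $(\s^tB_\alpha,[P_t])$. The second entry determines $t$ modulo $N$, and the first then determines $\alpha$. So these classes are pairwise distinct, and they form at least $q-1$ free orbits.

Let $q$ be even, and take a Weierstrass equation $y^2+a_1xy+a_3y=x^3+\cdots$. In terms of the local parameter $z=x/y$ at $O$, we have $x=z^{-2}+a_1z^{-1}+\cdots$ \cite[Section IV.1]{Sil}. Therefore
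\[
\alpha x+\wp(\sqrt\alpha/z)=(a_1\alpha+\sqrt\alpha)\,z^{-1}+(\text{terms regular at }O).
\]
The coefficient $a_1\alpha+\sqrt\alpha$ vanishes for at most two values of $\alpha\in\F_q$. For every other $\alpha$, the function $\s^t(\alpha x)$ has conductor $2P_t$, which determines $t$ modulo $N$. Since $\mL(O)=\F_q$, Lemma \ref{lem:even} shows that the classes $[\alpha x]$ are pairwise distinct. So we obtain at least $q-2$ free orbits.
\end{proof}

\begin{prop}\label{prop:d2}
Let $F$ be a cyclic elliptic function field, and let $d\ge2$. The classes with conductor of degree $2d$ contain at least $q^{2d-1}-O(q^{2d-2})$ free orbits.
\end{prop}
\begin{proof}
We construct a $\s$-stable set $\Gamma_d$ of classes with conductor of degree $2d$ such that
\begin{equation}\label{eq:count}
|\Gamma_d|\ge Nq^{2d-1}-O(q^{2d-1}),
\end{equation}
and then we discard the classes that are not free. A divisor that is not reduced has the form $2P+D'$ with $D'$ effective. So by \eqref{eq:Am}, the number of effective divisors of degree $m\le2d$ that are not reduced is at most
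\begin{equation}\label{eq:nonred}
\sum_{1\le i\le m/2}A_iA_{m-2i}=O(q^{m-1}).
\end{equation}

\emph{Odd $q$.} Let $\Gamma_d$ consist of all classes with conductor of degree $2d$. There are $N$ divisor classes $[D]$ of degree $d$. For each of them, there are $(q^{2d}-1)/(q-1)\ge q^{2d-1}$ effective divisors $B\sim2D$. A given $B$ occurs for at most two classes $[D]$, because the class group of degree zero is cyclic. Now \eqref{eq:count} follows from \eqref{eq:nonred} and Lemma \ref{lem:odd}. Each conductor belongs to at most two classes.

\emph{Even $q$.} Let $\Gamma_d$ consist of the classes that lie in $V_D$ and have conductor exactly $2D$, for some reduced divisor $D$ of degree $d$. This set is $\s$-stable, since $\s V_D=V_{\s D}$. There are at least $Nq^{d-1}-O(q^{d-1})$ such divisors $D$, and $|V_D|=q^d$ by Lemma \ref{lem:even}.

Fix $D$ and a place $P$ in its support. By \eqref{eq:cond}, the functions in $\mL(2D)$ whose conductor does not contain $P$ form a subgroup $U_P$. It contains the kernel of $\mL(2D)\to V_D$. It contains no function with a simple pole at $P$, so $U_P\cap\mL(2D-P)\subseteq\mL(2D-2P)$. Hence the index of $U_P$ in $\mL(2D)$ is at least
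\[
\frac{|\mL(2D-P)|}{|\mL(2D-2P)|}=\begin{cases}q^{\deg P}&\text{if }P\ne D,\\ q^{d-1}&\text{if }P=D,\end{cases}
\]
and this is at least $q$. The support of $D$ has at most $d$ places. So at least $q^d-dq^{d-1}$ classes in $V_D$ are ramified at all of them, and these classes have conductor $2D$. This proves \eqref{eq:count}. Each conductor belongs to at most $q^d$ classes of $\Gamma_d$.

\emph{Classes that are not free.} Such a class is fixed by a subgroup $H\le\langle\s\rangle$ of prime order $\ell$. Its divisor $B$ (for odd $q$) or $D$ (for even $q$) is then $H$-invariant. Since $F/F^H$ is unramified, this divisor is the conorm of an effective divisor of the elliptic function field $F^H$, of degree $2d/\ell$ or $d/\ell$ respectively. In particular $\ell\mid2d$, and $H$ is determined by $\ell$.

By \eqref{eq:Am} applied to $F^H$, there are $O(q^d)$ possibilities for $B$ and $O(q^{d/2})$ possibilities for $D$. So the number of classes in $\Gamma_d$ that are not free is $O(q^d)$ for odd $q$ and $O(q^{3d/2})$ for even $q$. Both bounds are $O(q^{2d-1})$, because $d\ge2$. We remove these classes and divide \eqref{eq:count} by $N\ge(\sqrt q-1)^2$.
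\end{proof}

For the rational function field over $\F_q$ with $q=2^n$, we use the following fact from \cite[Section III]{JMX}. There is an automorphism $\s$ as above with $N=q+1$, together with a place $Q$ of degree two that is totally ramified in $F/F^{\langle\s\rangle}$.

\begin{prop}\label{prop:rational}
In this situation, for every $d\ge1$, the group $V_{dQ}$ contains at least
\[
\frac{q^{2d}-1-(d-1)q^{2d-2}}{q+1}
\]
free orbits.
\end{prop}
\begin{proof}
The group $V_{dQ}$ is $\s$-stable, and it has $q^{2d}$ elements by Lemma \ref{lem:even}. Suppose that $[f]$, with $f\in\mL(2dQ)$, is fixed by a subgroup $H\le\langle\s\rangle$ of prime order $\ell$. Since $\ell$ is odd, we have $[f]=[\sum_{\tau\in H}\tau f]$. This sum lies in the rational function field $F^H$. Its only possible pole there is the place of degree two below $Q$, and the order of this pole is at most $m=\lfloor2d/\ell\rfloor\le d-1$. So $H$ fixes at most $q^{2m}\le q^{2d-2}$ classes, and it fixes only the zero class if $\ell>2d$. There are at most $d-1$ odd primes $\ell\le2d$, and the claim follows.
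\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge1$.
\begin{itemize}
\item[\rm(i)] If $q=2^n$, then there is a family $\mS$ of length $q+1$ and size at least $q^{2d-1}-O_d(q^{2d-2})$ with
\[
\Cor(\mS)\le(2d-1)\sq .
\]
For $d=1$ its size is $q-1$.
\item[\rm(ii)] Let $q$ be any prime power, and suppose that there is a cyclic elliptic function field over $\F_q$ with $N$ rational places. Then there is a family $\mS$ of length $N$ and size at least $q^{2d-1}-O_d(q^{2d-2})$ with
\[
\Cor(\mS)\le2d\sq+4d .
\]
For $d=1$ its size is at least $q-1$ if $q$ is odd, and at least $q-2$ if $q$ is even.
\end{itemize}
\end{theorem}
\begin{proof}
For (i), apply Proposition \ref{prop:general} to the orbits of Proposition \ref{prop:rational}. All conductors are at most $2dQ$, so we may take $g=0$, $\delta=4d$ and $r=0$. For (ii), apply it to the orbits of Proposition \ref{prop:d1} or Proposition \ref{prop:d2}, with $g=1$, $\delta=4d$ and $r=2d$.
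\end{proof}

Part (i) with $d=1$ is the main theorem of \cite{JMX}. The refinement there for even $\sq$ follows because all correlations at odd length are odd. The case $d\ge2$ of (i) is a routine extension, included for comparison.

Part (ii) is the new statement. For odd $k$ and a family of size about $q^k$, it lowers the coefficient of $\sq$ in \cite{JMXZ,LZF} from $2k+3$ to $k+1$. For even $k$ it lowers the coefficient to $k+2$, with a larger family. It also removes the term $|a|$ and the coprimality hypothesis.

\begin{theorem}\label{thm:almost}
Let $N\ge4$ and $N\notin\mE$. Then there is a family $\mS$ of at least $N$ binary sequences of length $N$ with
\[
\Cor(\mS)\le4\sqrt N+8 .
\]
For each $d\ge1$, there is also a family of at least $N^{2d-1}-O_d(N^{2d-2})$ binary sequences of length $N$ with correlation at most $4d\sqrt N+8d$.

In particular, these statements hold for all $4\le N<10^{27}$, and for all but $O_\varepsilon(X^{3/5+\varepsilon})$ lengths $N\le X$.
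\end{theorem}
\begin{proof}
Choose a prime $p$ with $N<p\le(\sqrt N+1)^2$. Then $p\ge5$, and $0<p+1-N<p$. The inequality $\sqrt p-1\le\sqrt N$ gives $p+1-N\le2\sqrt p$. By Lemma \ref{lem:ruck}, there is a cyclic elliptic function field over $\F_p$ with $N$ rational places. Now apply Theorem \ref{thm:main}(ii), using $p-1\ge N$ and $\lfloor2\sqrt p\rfloor\le2\sqrt N+2$. The last assertion is Lemma \ref{lem:primes}.
\end{proof}

Together with Sidelnikov's bound, this shows that for $N\notin\mE$ the least possible correlation of $N$ binary sequences of length $N$ lies between $\sqrt{2N-2}$ and $4\sqrt N+8$.

\section{Binary sequences with low aperiodic correlation for every length}\label{sec:4}
Let $N\ge16$, and let $k$ be an integer with $1\le k\le\log N$. By Bertrand's postulate we can fix a prime $p$ with $N<p<2N$. Put $L=\lceil N/\log N\rceil$. Since $N\ge16$, we have $L\le N/2$ and $k+1\le N/\log N$. Define the taper
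\[
\omega(x)=\max\Big\{0,\ \min\Big\{1,\ \frac{x+1}{L},\ \frac{N-x}{L}\Big\}\Big\}\qquad(x\in\Z).
\]
It vanishes outside $[0,N-1]$, and it equals $1$ on $[L-1,N-L]$.

\begin{lemma}\label{lem:window}
Let $0\le t\le N-1$. Put $W(x)=\omega(x)\omega(x+t)$ and $\widehat W(h)=\sum_{x\in\Z}W(x)e(-hx/p)$. Then
\[
\frac1p\sum_{|h|<p/2}|\widehat W(h)|\le\log\log N+4.6 .
\]
\end{lemma}
\begin{proof}
For a function $b$ on $\Z$, write $\Delta_\pm b(x)=b(x\pm1)-b(x)$ and $\Delta^2b=\Delta_+b+\Delta_-b$. The function $\omega$ is positive and concave on $[0,N-1]$, so $\log W$ is concave on the support of $W$. Thus $W$ first increases and then decreases, and $\sum_x|\Delta_+W(x)|\le2$.

We also have $|\Delta_\pm\omega|\le1/L$, $\sum_x|\Delta_\pm\omega(x)|=2$ and $\sum_x|\Delta^2\omega(x)|=4/L$. The identity
\[
\Delta^2(bc)=b\,\Delta^2c+c\,\Delta^2b+\Delta_+b\,\Delta_+c+\Delta_-b\,\Delta_-c
\]
therefore gives $\sum_x|\Delta^2W(x)|\le12/L$.

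For $0<|h|<p/2$ we have $|1-e(h/p)|\ge4|h|/p$. Summing by parts once and twice, we obtain
\[
|\widehat W(h)|\le\min\Big\{\frac{p}{2|h|},\ \frac{3p^2}{4Lh^2}\Big\}.
\]
Moreover $|\widehat W(0)|\le p$. Let $H=\lceil p/L\rceil$, so that $H\le3\log N$. The sum in the lemma is at most
\[
1+\sum_{h=1}^{H}\frac1h+\frac{3p}{2L}\sum_{h>H}\frac1{h^2}\le1+(1+\log H)+\frac32\le\log\log N+4.6 .\qedhere
\]
\end{proof}

Let $\mathcal F$ be the set of monic squarefree polynomials in $\F_p[x]$ of degree $k+1$ whose coefficient of $x^k$ is zero.

\begin{lemma}\label{lem:poly}
We have $|\mathcal F|\ge N^k$. If $f,f'\in\mathcal F$ and $0\le t\le N-1$, with $f\ne f'$ or $t\ne0$, then
\[
\Big|\sum_{x=0}^{N-1-t}\omega(x)\omega(x+t)\,\eta\big(f(x)f'(x+t)\big)\Big|\le2(k+1)\sqrt p\,(\log\log N+4.6).
\]
\end{lemma}
\begin{proof}
There are $p^{k+1}-p^k$ monic squarefree polynomials of degree $k+1$. The substitution $x\mapsto x+t$ adds $(k+1)t$ to the coefficient of $x^k$, and $k+1<p$. So every orbit under these substitutions has $p$ elements and meets $\mathcal F$ exactly once. Hence $|\mathcal F|=p^{k-1}(p-1)\ge N^k$.

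It also follows that $f(x)\ne f'(x+t)$. Both polynomials are monic and squarefree, so $G(x)=f(x)f'(x+t)$ is not a square. The function $W$ of Lemma \ref{lem:window} is supported in $[0,p-1]$. By Fourier inversion, the sum to be estimated equals
\[
\frac1p\sum_{|h|<p/2}\widehat W(h)\sum_{x=0}^{p-1}\eta(G(x))\,e(hx/p).
\]
Since $\deg G=2(k+1)$, the bound follows from Lemmas \ref{lem:hybrid} and \ref{lem:window}.
\end{proof}

\begin{theorem}\label{thm:every}
For every $N\ge16$ and every integer $k$ with $1\le k\le\log N$, there is a family $\mS$ of $N^k$ binary sequences of length $N$ with
\[
\ACor(\mS)\le3(k+1)\sqrt N\,(\log\log N+6)
\]
and
\[
\Cor(\mS)\le6(k+1)\sqrt N\,(\log\log N+6).
\]
\end{theorem}
\begin{proof}
Fix $N^k$ polynomials in $\mathcal F$. For each such $f$ and each $0\le x\le N-1$, choose $u_{f,x}\in\{1,-1\}$ independently at random with
\[
\mathbb E\,u_{f,x}=\omega(x)\,\eta(f(x)).
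\]
The entry $u_{f,x}$ is deterministic unless $\omega(x)<1$ or $f(x)=0$. So each sequence has at most $2(L-1)+k+1\le R$ random entries, where $R=3N/\log N$.

Fix a triple $(f,f',t)$ with $f\ne f'$ or $t\ne0$, and put
\[
Y=\sum_{x=0}^{N-1-t}u_{f,x}\,u_{f',x+t}.
\]
The two factors in each term are independent. Hence $\mathbb EY$ is the sum estimated in Lemma \ref{lem:poly}.

If $f\ne f'$, then $Y$ depends on at most $2R$ random entries, and each of them can change $Y$ by at most $2$. If $f=f'$, then $Y$ depends on at most $R$ random entries, and each can change it by at most $4$. In both cases $\sum_ic_i^2\le16R=48N/\log N$. Lemma \ref{lem:mcd} with $\lambda=\sqrt{48(k+1)N}$ gives
\[
\Pr\big(|Y-\mathbb EY|\ge\lambda\big)\le2N^{-2k-2}.
\]

There are at most $N^{2k+1}$ triples. So with probability at least $1-2/N$, every triple satisfies
\begin{align*}
|Y|&\le2(k+1)\sqrt{2N}\,(\log\log N+4.6)+\sqrt{48(k+1)N}\\
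&\le(k+1)\sqrt N\,\big(2\sqrt2\log\log N+9.2\sqrt2+\sqrt{24}\big)\\
&\le3(k+1)\sqrt N\,(\log\log N+6).
\end{align*}
Here we used $k+1\ge2$ and $9.2\sqrt2+\sqrt{24}<18$. The periodic bound follows from \eqref{eq:ap}.
\end{proof}

Theorem \ref{thm:every} improves on the random bound only for very large $N$, so its interest is asymptotic. We do not know whether the factor $\log\log N$ is necessary for the aperiodic correlation of families of polynomial size. It does occur for the Legendre sequence of length $p$, all of whose rotations have aperiodic autocorrelation at least a constant times $\sqrt p\log\log p$ \cite[Theorem 1.5]{Kasu}.

\section{An explicit construction of sequences with low correlation}\label{sec:5}

\subsection{An explicit construction}
The first family in Theorem \ref{thm:almost} comes from the functions $x-\alpha$ in the proof of Proposition \ref{prop:d1}. The function $(x-\alpha)(x/y)^2$ takes the value $1$ at $O$, so $\chi_{x-\alpha}(O)=1$. At any other rational point $P$ we have $\chi_{x-\alpha}(P)=\eta(x(P)-\alpha)$. This leads to the following algorithm, which runs in time polynomial in $N$.

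\begin{center}{\bf Construction of sequences of a prescribed length}\end{center}
\begin{itemize}
\item {\bf Step 1:} Input a length $N\ge4$ with $N\notin\mE$.
\item {\bf Step 2:} Let $p$ be the least prime greater than $N$.
\item {\bf Step 3:} Search the elliptic curves $y^2=h(x)=x^3+a_4x+a_6$ over $\F_p$ for one that has exactly $N$ rational points and a point $G$ of order $N$. Such a curve exists by Lemma \ref{lem:ruck}.
\item {\bf Step 4:} For $1\le j\le N-1$, compute the $x$-coordinate $x_j$ of the point $jG$.
\item {\bf Step 5:} For each $\alpha\in\F_p$ with $h(\alpha)\ne0$, output the sequence $(s_{\alpha,0},\dots,s_{\alpha,N-1})$. Here $s_{\alpha,j}=-1$ if $j\ne0$ and $x_j-\alpha$ is a quadratic nonresidue modulo $p$, and $s_{\alpha,j}=1$ otherwise.
\end{itemize}

\subsection{Numerical parameters}
The algorithm outputs at least $p-1$ sequences with correlation at most $2\lfloor2\sqrt p\rfloor+4$. Table II evaluates these guarantees for several lengths. The last column is the bound of \cite{LZF} for the same curve and the least admissible $d$, for which the stated family size is $p^{d-1}-1$. All entries are values of the bounds, not measured correlations.

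\begin{table}[ht]
\caption{GUARANTEED PARAMETERS OF OUR SEQUENCES}
\centering
\begin{tabular}{@{}ccccc@{}}
\toprule
Length $N$ & Prime $p$ & Size at least & Correlation at most & Bound of \cite{LZF}\\ \midrule
$1000$ & $1009$ & $1008$ & $130$ & $457$ \ $(d=3)$\\
$5115$ & $5119$ & $5118$ & $290$ & $724$ \ $(d=2)$\\
$10230$ & $10243$ & $10242$ & $408$ & $3058$ \ $(d=7)$\\
$100000$ & $100003$ & $100002$ & $1268$ & $4434$ \ $(d=3)$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
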